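\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1.} {\bf #2}\par\noindent}

\title{\sc Liouville theorems and four-dimensional triviality for the
multicomponent Polchinski equation in the local potential approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $V_t=\frac1{2t^2}\Delta V-\frac12|\nabla V|^2$ in
$\RR^N$, which is the renormalization group flow of $N$ scalar fields in four
dimensions, in the local potential approximation. We prove that, for every $N$,
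its self-similar solutions are quadratic polynomials, and then that the same is
true of all solutions defined for $0<t<T$. No symmetry, sign or growth
condition is imposed. Thus, in this approximation, there is no interacting
fixed point and no interacting continuum limit, whatever the number of fields
and the potential. The absence of fixed points is also proved for other
cutoffs, under conditions at infinity. The proofs combine an exact identity,
particular to four dimensions, with the Hopf--Cole transformation and
super-solutions built from the solution itself.

\noindent{\bf Key words}: viscous Hamilton--Jacobi equation, ancient solution,
Liouville theorem, renormalization group, triviality.

\noindent{\bf 2020 Mathematics Subject Classification}: 35B53, 35B50, 35K58,
81T17, 82B28.
\end{abstract}

\section{Introduction and the main results}

In the account of renormalization given by Wilson and Kogut \cite{wk}, a
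continuum field theory is a trajectory of the renormalization group which can
be followed back to arbitrarily short distances, and a scale invariant theory
is a fixed point. The triviality problem asks whether all such theories of
scalar fields in four dimensions are Gaussian. After the work of Aizenman
\cite{aiz} and Fr\"ohlich \cite{fro} in higher dimensions, Aizenman and
Duminil-Copin \cite{adc} proved this for the Ising and one-component $\vp^4$
models. These proofs rest on correlation inequalities, which are not available
for a general interaction between several fields.

In this paper we solve the problem in the local potential approximation, for
any number $N\ge1$ of fields and any potential. In this approximation the flow
equation of Polchinski \cite{pol} becomes, after a normalization of constants,
\begin{equation}\label{P}
V_t=\frac1{2t^2}\,\Delta V-\frac12\,|\nabla V|^2\qquad\mbox{in }(t_0,T)\times\RR^N .
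\end{equation}
Here $V(t,\vp)$ is the effective potential at the length scale $\sqrt t$, and
$t_0\ge0$ is the ultraviolet cutoff. The dimension of space enters only through
the viscosity, which in dimension $d$ would be proportional to $t^{-d/2}$.
Equation \eqref{P} is also the continuous version of the hierarchical model
(see \cite{fel}), and its Taylor expansion in $\vp$ gives the mean field flow
equations of \cite{kop,kw}. By a solution we always mean a real classical
solution defined for all values of the field. Such solutions are smooth.

With the change of variables
\begin{equation}\label{change}
V(t,\vp)=t^{-2}v(s,x),\qquad t=e^{2s},\quad x=\sqrt t\,\vp ,
\end{equation}
equation \eqref{P} takes the autonomous form
\begin{equation}\label{R}
v_s=\Delta v-x\cdot\nabla v+4v-|\nabla v|^2 .
\end{equation}
Solutions of \eqref{P} with $t_0=0$ correspond to {\it ancient} solutions of
\eqref{R}, that is, solutions defined on $(-\infty,S)\times\RR^N$. The fixed
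points are the solutions of
\begin{equation}\label{F}
\Delta v-x\cdot\nabla v+4v-|\nabla v|^2=0\qquad\mbox{in }\RR^N .
\end{equation}
Every orthogonal projection $\Pi$ of $\RR^N$ gives a Gaussian fixed point
\[
g_\Pi(x)=\tfrac12|\Pi x|^2-\tfrac14\tr\Pi ,
\]
which is massless on the kernel of $\Pi$ and infinitely massive on its range.

Most of what is known about \eqref{F} concerns the cases in which it is an
ordinary differential equation. For $N=1$ and even potentials, Felder
\cite{fel} constructed non-Gaussian fixed points in dimensions $2<d<4$, and
Lima \cite{lima} showed that they disappear for $d\ge4$. This agrees with the
numerical study \cite{hh}. For $O(N)$ invariant potentials in the limit
$N\to\infty$ we refer to Percacci and Vacca \cite{pv}. The case of one field is
not a safe guide, however. Yabunaka and Delamotte \cite{yd} found numerically,
below four dimensions, fixed points with many components which perturbation
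theory does not predict. To our knowledge, such fixed points had not been
excluded in four dimensions for general potentials with $N\ge2$.

As for the trajectories, Coleman and Gross \cite{cg} showed at one loop that no
stable quartic interaction of scalar fields is asymptotically free. Halpern and
Huang \cite{hal} proposed, on the basis of the linearized flow, that
non-polynomial potentials might escape this conclusion. Bridle and Morris
\cite{bm} argued against this proposal. Among the rigorous results at strong
coupling, Hara, Hattori and Watanabe \cite{hhw} proved the triviality of the
discrete hierarchical Ising model. Kopper \cite{kop} and Kopper and Wang
\cite{kw} studied the infinite system satisfied by the Taylor coefficients of
$V$ at $\vp=0$, and proved triviality for $O(N)$ invariant quartic bare
potentials (see also \cite{bor}). On the other hand, asymptotically free
solutions of the same system are constructed in \cite{kop}.

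Our first result classifies the fixed points.

\begin{theorem}\label{th1}
Let $N\ge1$. If $v$ is a solution of \eqref{F}, then $v=g_\Pi$ for some
orthogonal projection $\Pi$.
\end{theorem}

Next we consider all the trajectories without cutoff.

\begin{theorem}\label{th2}
Let $N\ge1$ and let $V$ be a solution of \eqref{P} in $(0,T)\times\RR^N$. Then
$V(t,\cdot)$ is a polynomial of degree at most two for every $t\in(0,T)$.
\end{theorem}

Nothing is assumed here about the behaviour of $V$ as $|\vp|\to\infty$ or as
$t\to0$. In particular, potentials of the type considered in \cite{hal} produce
no interacting solution. It also follows that an interacting solution without
cutoff of the system studied in \cite{kop} cannot be the Taylor expansion of a
solution defined for all values of the field.

Theorem \ref{th2} has the following consequence for the removal of the cutoff.
The bare potential may depend on the cutoff in an arbitrary way. We only
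require that the linear term and the mass remain under control at one scale.

\begin{theorem}\label{th3}
Let $V_n$ be solutions of \eqref{P} in $(t_n,T)\times\RR^N$, where
$0\le t_n<t_*<T$ and $t_n\to0$. Assume that
\[
\sup_n|\nabla V_n(t_*,0)|<\infty,\qquad \inf_n\Delta V_n(t_*,0)>-\infty .
\]
Then $D^k_\vp V_n\to0$ locally uniformly in $(0,t_*)\times\RR^N$, for every
$k\ge3$.
\end{theorem}

Finally we show that the absence of fixed points is not tied to the cutoff used
in \eqref{P}. For the effective average action \cite{wet}, the fixed point
equation in the same approximation is
\begin{equation}\label{W}
4U-x\cdot\nabla U=\tr\ell(D^2U)\qquad\mbox{in }\RR^N ,
\end{equation}
where the function $\ell$ depends on the cutoff. We assume that $\ell$ is
smooth on an open interval $\mathcal I\ni0$ and that $\ell'<0<\ell''$. The
standard examples are $\ell(\mu)=-\log(1+\mu)$ (see \cite{wh}) and
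$\ell(\mu)=(1+\mu)^{-1}$ (see \cite{lit}). Set $\theta=x\cdot\nabla$ and
consider the conditions

\smallskip
$(U1)$ \ $U\to+\infty$ and $(\theta-2)(\theta-4)U=o(U)$ as $|x|\to\infty$;

$(U2)$ \ $D^2U\ge\mu_0I$ for some $\mu_0\in\mathcal I$, and $|D^2U|$ grows at
most polynomially.
\smallskip

\noindent Condition $(U1)$ expresses the usual requirement that $U$ be positive
and asymptotically homogeneous of degree four for large fields.

\begin{theorem}\label{th4}
Let $U$ be a smooth solution of \eqref{W} such that the eigenvalues of $D^2U$
lie in $\mathcal I$. If $(U1)$ or $(U2)$ holds, then $U$ is constant.
\end{theorem}

We stress that these results concern the local potential approximation, and
that nothing is claimed for the full field theory. By \cite{fel}, Theorems
\ref{th1} and \ref{th2} are false for $2<d<4$. Our method leaves the following
{\bf open problem:} do they hold for every $N$ when $d>4$?

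Theorem \ref{th1} follows from the identity \eqref{key} below. The mechanism
is most visible in the proof of Theorem \ref{th4}, where a convex equation is
differentiated twice along dilations, in the spirit of Aronson and B\'enilan
\cite{ab}. The two settings are linked by the Legendre transformation of Morris
\cite{mor}. To pass from fixed points to ancient solutions we follow the scheme
of Giga and Kohn \cite{gk} and Merle and Zaag \cite{mz} for the semilinear heat
equation. We use the gradient structure of \eqref{R} observed by Zumbach
\cite{zum}, and the sign argument of \cite{cg}.

Section 2 contains the a priori estimates and the comparison principles.
Theorems \ref{th1}--\ref{th4} are proved in Sections 3--6.

\section{Auxiliary results}

We write $\jx=(1+|x|^2)^{1/2}$, and $B_R$ is the closed ball of radius $R$
centred at the origin. To a solution $v$ of \eqref{R} we associate the
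operators
\[
L_v=\Delta-(x+2\nabla v)\cdot\nabla,\qquad P_v=\partial_s-L_v .
\]
In the original variables $P_v=2t\,\cP$, where
$\cP=\partial_t-\nu\Delta+\nabla V\cdot\nabla$ and $\nu=1/(2t^2)$. A direct
computation gives
\begin{equation}\label{basic}
P_vv=4v+|\nabla v|^2,\qquad P_v|x|^2=2|x|^2+4x\cdot\nabla v-2N .
\end{equation}
If $q$ is another solution of \eqref{R}, then
\begin{equation}\label{diff}
P_v(q-v)=4(q-v)-|\nabla(q-v)|^2\le4(q-v).
\end{equation}

The first lemma adapts the estimate of Li and Yau \cite{ly} to a viscosity
which depends on time.

\begin{lem}\label{l1}
Let $0<a<a'<b$ and let $V$ solve \eqref{P} for $t$ in a neighbourhood of
$[a,b]$. There exists $C=C(N,a,a',b)$ such that, for $a'\le t_1<t_2\le b$ and
$\vp_1,\vp_2\in\RR^N$,
\[
V(t_2,\vp_2)\le V(t_1,\vp_1)+\frac{|\vp_2-\vp_1|^2}{t_2-t_1}+C .
\]
\end{lem}

\begin{proof}
Set $F=V_t+\frac14|\nabla V|^2=\nu\Delta V-\frac14|\nabla V|^2$. We have
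$\cP V_t=\nu'\Delta V$ and $\cP|\nabla V|^2=-2\nu|D^2V|^2$. Hence
\[
\cP F=\nu'\Delta V-\frac\nu2|D^2V|^2\le C-c\Big(F+\frac14|\nabla V|^2\Big)^2 .
\]
Fix $\vp_0$ and a smooth cutoff $0\le\zeta\le1$ which equals $1$ on
$[a',b]\times\{\vp_0\}$ and vanishes for $t=a$ and for $|\vp-\vp_0|\ge1$. At a
positive maximum of $\zeta^2F$ on $[a,b]\times\RR^N$ we have
$\zeta\nabla F=-2F\nabla\zeta$, so that
\[
0\le\cP(\zeta^2F)\le C-c\zeta^2F^2-\frac c2\zeta^2F|\nabla V|^2
+CF(1+\zeta|\nabla V|)\le C+C'F-c\zeta^2F^2 .
\]
Multiplying by $\zeta^2$ we obtain a bound for $\zeta^2F$. Thus $F\le C$ on
$[a',b]\times\RR^N$. Along a path $\vp(t)$ this gives
$\frac d{dt}V(t,\vp(t))\le C+|\vp'(t)|^2$, and we integrate along a segment.
\end{proof}

Comparing with the values at $\vp=0$ at an earlier and at a later time, we see
that every solution of \eqref{R} satisfies
\begin{equation}\label{quad}
|v|\le C\jx^2\qquad\mbox{on each compact interval of time.}
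\end{equation}
This suffices for a maximum principle, although the drift of $P_v$ has not yet
been estimated.

\begin{lem}\label{l2}
Let $v$ solve \eqref{R} for $s$ in a neighbourhood of $[s_1,s_2]$ and let
$\lambda\in\RR$. Let $w$ be continuous on $[s_1,s_2]\times\RR^N$ and smooth for
$s>s_1$. If $w\le C\jx^2$, $P_vw\le\lambda w$ and $w(s_1,\cdot)\le0$, then
$w\le0$.
\end{lem}

\begin{proof}
By \eqref{quad} we can choose $K$ such that $H=v+K\jx^2\ge4\jx^2$. From
\eqref{basic} we get $P_vH\ge\frac12|\nabla v|^2-CH$. Also
$|\nabla H|^2\le2|\nabla v|^2+CH$. Therefore
\[
P_vH^2=2HP_vH-2|\nabla H|^2\ge(H-4)|\nabla v|^2-C_1H^2\ge-C_1H^2 .
\]
For $\ep>0$ the function $w-\ep e^{(C_1+\lambda)s}H^2$ is a sub-solution of
$P_v-\lambda$, and it is negative for $s=s_1$ and for large $|x|$. We apply the
classical maximum principle and let $\ep\to0$.
\end{proof}

For constant viscosity the next estimate is the matrix Harnack inequality of
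Hamilton \cite{ham}.

\begin{lem}\label{l3}
Every solution of \eqref{P} satisfies $D^2V\le(t-t_0)^{-1}I$. In particular,
$D^2v\le I$ for every ancient solution of \eqref{R}.
\end{lem}

\begin{proof}
Fix $a\in(t_0,T)$ and $h\in\RR^N$. The functions
\[
V^\pm(t,\vp)=V(t,\vp\pm(t-a)h)\mp h\cdot\vp-\tfrac12(t-a)|h|^2
\]
solve \eqref{P}, so $\cP(V^\pm-V)=-\frac12|\nabla(V^\pm-V)|^2\le0$. The
function $V^++V^--2V$ vanishes at $t=a$. By \eqref{quad} and Lemma \ref{l2} it
is nonpositive for $t>a$. With $k=(t-a)h$ this reads
\[
V(t,\vp+k)+V(t,\vp-k)-2V(t,\vp)\le|k|^2/(t-a).
\]
We let $k\to0$ and then $a\to t_0$.
\end{proof}

For ancient solutions the estimates are uniform in time.

\begin{lem}\label{l4}
Let $v$ be an ancient solution of \eqref{R}. There exist $s_0$ and constants
$C,C_k$ such that, for $s\le s_0$,
\begin{equation}\label{unif}
-C-\tfrac1{40}|x|^2\le v\le C\jx^2,\qquad |D^kv|\le C_k\jx^k\quad(k\ge1).
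\end{equation}
Moreover, the function $\Lambda=v+\frac14|x|^2+C+1$ satisfies, for $s\le s_0$
and some $K>0$,
\begin{equation}\label{lyap}
1+\tfrac15|x|^2\le\Lambda\le K\jx^2,\qquad P_v\Lambda\ge\tfrac12\Lambda-K .
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{l3} gives $V_t\le N/(2t^3)$. We integrate from $t$ to a fixed later
time and use \eqref{quad}. This yields
$v\ge-\frac N4-Ce^{4s}-Ce^{2s}|x|^2$, whence the lower bounds for $v$ and
$\Lambda$ if $s_0$ is sufficiently negative. By \eqref{basic} and the lower
bound for $v$,
\[
P_v\Lambda=4v+\Big|\nabla v+\frac x2\Big|^2+\frac14|x|^2-\frac N2
\ge\frac12\Lambda-K .
\]
Fix $s<s_0$ and apply Lemma \ref{l2}, for $\sigma\in[s,s_0]$, to
\[
w(\sigma,x)=\Big(\min_{\RR^N}\Lambda(s,\cdot)-2K\Big)e^{(\sigma-s)/2}
-\big(\Lambda(\sigma,x)-2K\big).
\]
We find $\min\Lambda(s,\cdot)\le\max\{2K,\Lambda(s_0,0)\}$. Hence there are
points $x_s$ such that $|x_s|$ and $v(s,x_s)$ are bounded independently of $s$.
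Since \eqref{R} is autonomous, Lemma \ref{l1} gives
\[
v(s,x)\le e^4v(s-1,y)+C(N)(1+|x|^2+|y|^2).
\]
The choice $y=x_{s-1}$ proves the upper bounds for $v$ and $\Lambda$.

From $|v|\le C\jx^2$ and $D^2v\le I$ we get $|\nabla v|\le C\jx$, by Taylor's
formula with an increment of length $\jx$. Now fix $(s,x)$, put $r=\jx$ and
consider $\tilde v(\sigma,y)=v(s+\sigma/r^2,x+y/r)$ on $[-1,0]\times B_1$. The
components of $\nabla\tilde v$ are uniformly bounded. They solve a linear
parabolic equation whose coefficients are bounded, smooth functions of $y$ and
$\nabla\tilde v$, uniformly in $(s,x)$. Interior $L^p$ and Schauder estimates
bound all their derivatives at $(0,0)$, which proves \eqref{unif}.
\end{proof}

The last lemma shows that the difference of two ancient solutions is governed
by its values on a fixed ball.

\begin{lem}\label{l5}
Let $v$ and $q$ be ancient solutions which satisfy \eqref{unif} for $s\le s_0$.
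There exists $R\ge1$ with the following properties.\\
{\rm(i)} Let $\kappa\ge-1$ and $s_1\le s_0$. If $|v-q|\le\eta e^{\kappa s}$ on
$(-\infty,s_1]\times B_R$, then
\[
|D^k(v-q)|\le C_{k,\kappa}\,\eta e^{\kappa s}\jx^{22+k}
\qquad\mbox{on }(-\infty,s_1]\times\RR^N,\quad k\ge0 .
\]
{\rm(ii)} If $\sup_{B_R}|v-q|=O(e^{\kappa s})$ as $s\to-\infty$ for every
$\kappa$, then $v=q$ for $s\le s_0$.\\
The numbers $R$ and $C_{k,\kappa}$ depend on $v$ and $q$ only through the
constants in \eqref{unif}.
\end{lem}

\begin{proof}
Let $\Lambda$ be the function associated with $v$ in Lemma \ref{l4}. Since
$|\nabla\Lambda|^2\le C\Lambda$, we have
\begin{equation}\label{eleven}
P_v\Lambda^{11}\ge\tfrac{11}2\Lambda^{11}-C\Lambda^{10}.
\end{equation}
Choose $R$ such that $P_v\Lambda^{11}\ge5\Lambda^{11}$ outside $B_R$, and such
that the corresponding inequality holds for $q$.

(i) For $\ep>0$, the function $(\eta e^{\kappa s}+\ep e^{-s})\Lambda^{11}$ is a
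super-solution of $P_v-4$ outside $B_R$. For $s\le s_1$ it dominates $q-v$ on
$B_R$. By \eqref{unif}, it also does so when $|x|$ or $-s$ is large. In view of
\eqref{diff}, the classical maximum principle shows that it dominates $q-v$
everywhere. We let $\ep\to0$ and then exchange $v$ and $q$. This proves the
case $k=0$. The function $w=v-q$ solves
\[
w_s=\Delta w-(x+\nabla v+\nabla q)\cdot\nabla w+4w ,
\]
and the other cases follow from interior estimates, after the rescaling used in
Lemma \ref{l4}.

(ii) By \eqref{eleven} there exists $\kappa_0>0$ such that
$e^{\kappa_0s}\Lambda^{11}$ is a super-solution of $P_v-4$ in all of $\RR^N$.
Let $\ep>0$. Part (i) with $\kappa=\kappa_0+1$ shows that
$q-v\le\ep e^{\kappa_0s}\Lambda^{11}$ for $s$ near $-\infty$. By Lemma \ref{l2}
this remains true up to $s_0$. Hence $q\le v$, and similarly $v\le q$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

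A solution $v$ of \eqref{F} is an ancient solution of \eqref{R}, so Lemmas
\ref{l3} and \ref{l4} apply. Write $L=L_v$ and set
\[
\psi=x-\nabla v,\qquad m=D\psi=I-D^2v\ge0 .
\]
Differentiating \eqref{F} and using $Lx=-x-2\nabla v$, we obtain
\begin{equation}\label{eig}
L\nabla v=-3\nabla v,\qquad L\psi=-\psi,\qquad Lm=2m-2m^2 .
\end{equation}
We begin with a lower bound for $m$.

\begin{lem}\label{l6}
One of the following holds.\\
{\rm(i)} There is a unit vector $e$ such that
$v=\frac12(x\cdot e)^2-\frac14+\tilde v$, where $\tilde v$ is a solution of
\eqref{F} in the variables orthogonal to $e$.\\
{\rm(ii)} There is $c>0$ such that $m\ge c\jx^{-10}I$ in $\RR^N$.
\end{lem}

\begin{proof}
For a unit vector $e$, the function $m_e=me\cdot e\ge0$ satisfies
$Lm_e\le2m_e$. If it vanishes somewhere, then it vanishes identically by the
strong maximum principle. In this case $me\equiv0$, so $\psi\cdot e$ is
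constant, and the constant is zero by \eqref{eig}. Thus
$\partial_ev=x\cdot e$, which gives (i).

Otherwise $m$ is positive definite everywhere. By \eqref{lyap},
\[
L\Lambda^{-5}\ge-5\Lambda^{-6}L\Lambda
\ge\Big(\frac52-\frac{5K}\Lambda\Big)\Lambda^{-5}\ge2\Lambda^{-5}
\]
outside some ball. Choose $c>0$ such that $m\ge c\Lambda^{-5}I$ on this ball.
The function $w=m_e-c\Lambda^{-5}$ has nonnegative lower limit at infinity and
satisfies $Lw\le2w$ outside the ball. It cannot have a negative minimum, so
$w\ge0$. This is (ii).
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1} completed.}
In case (i) we conclude by induction on $N$, the only constant solution being
zero. So assume (ii), and define
\[
\eta=m^{-1}\psi,\qquad J=\eta\cdot\psi,\qquad B=\sum_k\eta_k\,\partial_km .
\]
The matrix $B$ is symmetric. Since $\partial_km_{ij}=-v_{ijk}$ is symmetric in
all its indices, differentiation of $m\eta=\psi$ gives
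\begin{equation}\label{deta}
m\,D\eta=m-B .
\end{equation}
We have $\partial_kJ=2\eta\cdot\partial_k\psi-\eta\cdot(\partial_km)\eta$, and
therefore
\[
\partial_k^2J=2\eta\cdot\partial_k^2\psi-\eta\cdot(\partial_k^2m)\eta
+2\,\partial_k\eta\cdot m\,\partial_k\eta .
\]
By \eqref{eig} and \eqref{deta} it follows that
\begin{equation}\label{LJ}
\begin{aligned}
LJ&=2\eta\cdot L\psi-\eta\cdot(Lm)\eta+2\tr\big[(m-B)m^{-1}(m-B)\big]\\
&=-4J+2|\psi|^2+2\tr m-4\tr B+2\tr(Bm^{-1}B).
\end{aligned}
\end{equation}
On the other hand, $\nabla\tr m=\Delta\psi=-\psi+m(x+2\nabla v)$ by
\eqref{eig}. Hence
\[
\tr B=\eta\cdot\nabla\tr m=-J+\psi\cdot(x+2\nabla v).
\]
When we insert this in \eqref{LJ}, the terms containing $J$ cancel and we are
left with
\begin{equation}\label{key}
LJ=2\tr(Bm^{-1}B)+2|\psi|^2+2\tr m-4\psi\cdot(x+2\nabla v).
\end{equation}

The operator $L$ is symmetric with respect to the measure
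$d\mu=e^{-2v-|x|^2/2}dx$, which has Gaussian decay by \eqref{unif}. By
\eqref{unif} and Lemma \ref{l6}(ii), all the functions above and their
derivatives grow at most polynomially. We may therefore integrate by parts.
First, $\int LJ\,d\mu=0$. Next, the components of $\psi$ and $\nabla v$ are
eigenfunctions of $L$ with different eigenvalues, so
$\int\psi\cdot\nabla v\,d\mu=0$. Since $\tr m=\operatorname{div}\psi$ and
$x+2\nabla v=\psi+3\nabla v$, we get
\[
\int\tr m\,d\mu=\int\psi\cdot(x+2\nabla v)\,d\mu=\int|\psi|^2d\mu .
\]
Thus the integral of \eqref{key} reduces to
\[
\int\tr(Bm^{-1}B)\,d\mu=0 .
\]
Consequently $B\equiv0$. By \eqref{deta} we have $\eta=x-x_0$ for some $x_0$.
The equation $B=0$ now says that $m$ is constant along the rays issuing from
$x_0$, so $m\equiv m(x_0)$. Then \eqref{eig} gives $m^2=m$, that is, $m=I$.
Hence $v$ is affine, and \eqref{F} forces $v=0$. \qed

\medskip
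\noindent{\bf Remark.} In dimension $d$ the terms $x\cdot\nabla v$ and $4v$ in
\eqref{F} are replaced by $\frac{d-2}2x\cdot\nabla v$ and $dv$. The same
computation then leaves the term $(d-4)J$ on the right-hand side of
\eqref{key}. This is where the dimension four is used.

\section{Proof of Theorem \ref{th2}}

We first describe the linearization of \eqref{R} at a fixed point $g=g_\Pi$.
Write $x'=(I-\Pi)x$ and $x''=\Pi x$. The linearized operator
\[
A=L_g+4=\Delta-(x'+3x'')\cdot\nabla+4
\]
is self-adjoint in $L^2(\gamma)$, where $\gamma$ is the probability measure
with density proportional to $\exp(-\frac12|x'|^2-\frac32|x''|^2)$. We denote
the norm of this space by $\|\cdot\|$. The products of Hermite polynomials of
degree $i$ in $x'$ and $j$ in $x''$ form an orthogonal basis of eigenfunctions,
with eigenvalues $4-i-3j$. Thus we have the orthogonal decomposition
\[
L^2(\gamma)=E_+\oplus E_0\oplus E_r\oplus E_- ,
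\]
where
\begin{itemize}
\item $E_+$ consists of the functions $p(x')+b\cdot x''$ with $\deg p\le3$, and
$A\ge1$ on $E_+$;
\item $E_0$ is spanned by the Hermite polynomials of degree four in $x'$, and
$A=0$ on $E_0$;
\item $E_r$ consists of the bilinear forms in $(x',x'')$, and $A=0$ on $E_r$;
\item $A\le-1$ on $E_-$.
\end{itemize}
The space $E_r$ corresponds to the rotations of $\Pi$. The following lemma
shows that an ancient solution can leave $g$ only in directions which satisfy a
positivity condition.

\begin{lem}\label{l7}
Let $v$ be an ancient solution, $s_j\to-\infty$, $O_j\in O(N)$ and $\eta_j>0$.
Assume that $e^{2s_j}/\eta_j\to0$ and
\[
f_j:=\frac{v(s_j,O_j\,\cdot)-g}{\eta_j}\longrightarrow p(x')+b\cdot x''
\qquad\mbox{in }L^2(\gamma),
\]
where $p$ is a polynomial. Then the homogeneous part of highest degree of $p$
is nonnegative.
\end{lem}

\begin{proof}
By \eqref{diff}, the function $w(s,x)=v(s,O_jx)-g(x)$ satisfies $P_gw\le4w$.
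Let $s_0$ be as in Lemma \ref{l4} and put $\tau=s_0-s_j$. Lemma \ref{l2},
applied with the operator $P_g$, gives
\[
\eta_j\,e^{4\tau}\big(e^{\tau L_g}f_j\big)(x)\ge w(s_0,x)\ge-C\jx^2 .
\]
Take $x=e^\tau\xi$ with $\xi\in\ker\Pi$. By Mehler's formula we obtain
\[
\int f_j\,d\gamma_j\ge-C\langle\xi\rangle^2e^{2s_j}/\eta_j ,
\]
where $\gamma_j$ is the Gaussian measure with mean $\xi$ and covariance
$(1-e^{-2\tau})(I-\Pi)+\frac13(1-e^{-6\tau})\Pi$. The densities
$d\gamma_j/d\gamma$ converge in $L^2(\gamma)$ to the density of the translate
of $\gamma$ by $\xi$. Hence $\int p(\xi+x')\,d\gamma(x)\ge0$ for all
$\xi\in\ker\Pi$. This integral is a polynomial in $\xi$ with the same
homogeneous part of highest degree as $p$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th2} completed.}
Let $v$ be the ancient solution given by \eqref{change}. The number $s_0$ of
Lemma \ref{l4} will be decreased finitely many times. The symbols $O(\cdot)$
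and $o(\cdot)$ refer to the limit $s\to-\infty$.

\step{1}{Approach to the Gaussian fixed points.}
The Hopf--Cole transformation $u=e^{-v}$ (see \cite{hopf}) removes the gradient
term and turns \eqref{R} into
\[
u_s=\Delta u-x\cdot\nabla u+4u\log u .
\]
By \eqref{unif}, the energy
\[
\mathcal E(s)=\int\Big(\frac12|\nabla u|^2+u^2-2u^2\log u\Big)e^{-|x|^2/2}dx
\]
is bounded for $s\le s_0$, and $\mathcal E'(s)=-\int u_s^2e^{-|x|^2/2}dx$.
Therefore
\[
\int_{-\infty}^{s_0}\!\int u_s^2\,e^{-|x|^2/2}dx\,ds<\infty .
\]
Let $s_j\to-\infty$. By \eqref{unif} and \eqref{R}, a subsequence of
$v(s_j+\cdot,\cdot)$ converges in $C^\infty_{\rm loc}(\RR\times\RR^N)$. The
limit does not depend on $s$, so it is of the form $g_\Pi$ by Theorem
\ref{th1}.

It follows that the eigenvalues of $D^2v(s,0)$ approach the set $\{0,1\}$ and
that $\partial_sD^2v(s,0)\to0$. For $s\le s_0$, let $\Pi(s)$ be the spectral
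projection of $D^2v(s,0)$ corresponding to the eigenvalues near $1$. It is
smooth in $s$, $\Pi'(s)\to0$, and $v(s,\cdot)-g_{\Pi(s)}\to0$ locally
uniformly.

\step{2}{Reduction to a finite-dimensional system.}
Set $\Pi=\Pi(s_0)$ and $g=g_\Pi$. As in \cite[II.4.2]{kato}, let $Q(s)$ solve
\[
Q'=\big(\Pi'(s)\Pi(s)-\Pi(s)\Pi'(s)\big)Q,\qquad Q(s_0)=I .
\]
Then $Q$ is orthogonal and $\Pi(s)=Q\Pi Q^T$. The matrix $\Omega=Q^TQ'$ is
antisymmetric, its diagonal blocks in the splitting $(x',x'')$ vanish, and its
norm is comparable to that of $\Pi'(s)$. The function
$z(s,x)=v(s,Q(s)x)-g(x)$ satisfies
\begin{equation}\label{z}
z_s=Az-|\nabla z|^2+\Omega x'\cdot x''+\Omega x\cdot\nabla z,\qquad
\nabla_{x'}\nabla_{x''}z(s,0)=0 .
\end{equation}
All the Gaussian fixed points satisfy \eqref{unif} with the same constants. We
may thus fix one radius $R$ for which Lemma \ref{l5} applies to $v$ and each of
them. Define
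\[
\ep(s)=\sup_{B_R}|z(s,\cdot)|+|\Omega(s)|,\qquad
\delta(s)=\sup_{\sigma\le s}e^{(\sigma-s)/2}\ep(\sigma).
\]
By Step 1 we have $\delta(s)\to0$. Moreover,
\begin{equation}\label{slow}
\delta(\sigma)\le e^{(s-\sigma)/2}\delta(s)\qquad\mbox{for }\sigma\le s .
\end{equation}
The goal of this step and the next is the estimate
\begin{equation}\label{decay}
\delta(s)=O(e^{3s/4}).
\end{equation}
By \eqref{slow} we may assume that $\delta$ never vanishes.

For $\sigma\le s$ we have
\[
\sup_{B_R}|v(\sigma,\cdot)-g_{\Pi(s)}|\le\ep(\sigma)+C\int_\sigma^s\ep
\le Ce^{(s-\sigma)/2}\delta(s).
\]
Lemma \ref{l5}(i), with $q=g_{\Pi(s)}$ and $\kappa=-\frac12$, then yields
\begin{equation}\label{zb}
|D^kz(s,x)|\le C_k\,\delta(s)\jx^{22+k}.
\end{equation}
In particular, the second and the fourth term on the right-hand side of
\eqref{z} are $O(\delta^2)$ in $L^2(\gamma)$. The third term belongs to $E_r$.

Write $z=y+z_r+z_-$ with $y\in E_+\oplus E_0$, $z_r\in E_r$ and $z_-\in E_-$.
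Duhamel's formula and \eqref{slow} give
\[
\|z_-(s)\|\le C\int_{-\infty}^se^{\sigma-s}\delta(\sigma)^2d\sigma
\le C\delta(s)\sup_{\sigma\le s}\delta(\sigma)=o(\delta(s)).
\]
By \eqref{zb} and the Arzel\`a--Ascoli theorem, $z_-/\delta\to0$ in
$C^\infty_{\rm loc}$. The operator $\nabla_{x'}\nabla_{x''}$ annihilates $y$
and $Ay$. Hence the second relation in \eqref{z} shows that $z_r=o(\delta)$.
Applying this operator to the first relation at $x=0$, we then find
$\Omega=o(\delta)$. Thus
\begin{equation}\label{small}
(z-y)/\delta\to0\quad\mbox{in }C^\infty_{\rm loc}\mbox{ and in }L^2(\gamma),
\qquad\Omega=o(\delta).
\end{equation}
Let $\mathsf P$ be the orthogonal projection onto $E_+\oplus E_0$. From
\eqref{z}, \eqref{zb}, \eqref{small} and dominated convergence we obtain
\begin{equation}\label{ode}
\frac{dy}{ds}=Ay-\mathsf P|\nabla y|^2+o(\delta^2).
\end{equation}

We claim that
\begin{equation}\label{equiv}
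C^{-1}\|y(s)\|\le\delta(s)\le C\|y(s)\|\qquad\mbox{for }s\le s_0 .
\end{equation}
The first inequality follows from \eqref{zb}. Since $A\ge0$ on
$E_+\oplus E_0$, equation \eqref{ode} gives
$\|y(\sigma)\|\le\|y(s)\|+C\int_\sigma^s\delta^2$ for $\sigma\le s$. By
\eqref{small} we also have $\ep\le C\|y\|+o(\delta)$. Using \eqref{slow} we
deduce that
\[
e^{(\sigma-s)/2}\ep(\sigma)\le C\|y(s)\|+o(\delta(s)),
\]
uniformly for $\sigma\le s$. Taking the supremum over $\sigma$ proves
\eqref{equiv}.

\step{3}{The quartic part cannot dominate.}
Write $y=y_++y_0$ with $y_+\in E_+$ and $y_0\in E_0$. By \eqref{ode} and
\eqref{equiv},
\begin{equation}\label{mz}
\frac d{ds}\|y_+\|^2\ge2\|y_+\|^2-C\|y\|^3,\qquad
\Big\|\frac{dy_0}{ds}\Big\|\le C\|y\|^2 .
\end{equation}
For $\rho>0$ put $h_\rho=\|y_+\|^2-\rho\|y_0\|^2$. Recall that $y\ne0$ and
$y\to0$. By \eqref{mz}, $h_\rho'>0$ at every sufficiently negative zero of
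$h_\rho$. Hence $h_\rho$ has a constant sign near $-\infty$. If this sign is
positive for some $\rho$, then $\|y\|\le C\|y_+\|$ and
$\frac d{ds}\|y_+\|^2\ge\frac32\|y_+\|^2$ near $-\infty$, and \eqref{decay}
follows.

Otherwise $\|y_+\|=o(\|y_0\|)$. We show that this is impossible by finding the
sign of the number
\[
a(s)=\Delta^2y_0(s)
\]
in two ways. By \eqref{mz} the derivative of $1/\|y_0\|$ is bounded, so
$\|y_0(s)\|\ge c/|s|$ near $-\infty$. Let $p\in E_0$ be the limit of
$y_0(s_j)/\|y_0(s_j)\|$ along a sequence $s_j\to-\infty$, and let $p_4\ne0$ be
its homogeneous part of degree four. By \eqref{small}, Lemma \ref{l7} applies
with $O_j=Q(s_j)$ and $\eta_j=\|y_0(s_j)\|$. It gives $p_4\ge0$. Therefore
\[
\Delta^2p=\Delta^2p_4=8\int p_4\,d\gamma>0 .
\]
Since the unit sphere of $E_0$ is compact, we conclude that $a(s)>0$ near
$-\infty$.

Next, $\Delta^2$ lowers the degree of Hermite polynomials by four. So if $f$ is
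a polynomial in $x'$ and $f_0$ is its component in $E_0$, then
$\Delta^2f_0=\int\Delta^2f\,d\gamma$. Hence \eqref{ode} gives
\[
a'=-\int\Delta^2|\nabla y_0|^2d\gamma+o(\|y_0\|^2).
\]
As $y_0$ has degree four,
\[
\Delta^2|\nabla y_0|^2=4|D^3y_0|^2+2|\nabla\Delta y_0|^2
+8\tr(D^2y_0\,D^2\Delta y_0).
\]
The last term has mean zero, because $D^2\Delta y_0$ is constant and $D^2y_0$
has mean zero. Moreover, $\int|D^3y_0|^2d\gamma\ge c\|y_0\|^2$ on $E_0$. Thus
$a'<0$ near $-\infty$. Since $a(s)\to0$, this gives $a(s)<0$, a contradiction.
The estimate \eqref{decay} is proved.

\step{4}{The non-quadratic part decays faster than any exponential.}
By \eqref{decay}, $Q(s)$ converges at the rate $e^{3s/4}$ to some
$Q_\infty$. We replace $v(s,x)$ by $v(s,Q_\infty x)$ and set $w=v-g$. Lemma
\ref{l5}(i) gives
\begin{equation}\label{wb}
w_s=Aw-|\nabla w|^2,\qquad|D^kw|\le C_ke^{3s/4}\jx^{22+k}.
\end{equation}
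The nonlinear term is $O(e^{3s/2})$ in $L^2(\gamma)$. We integrate the
components with eigenvalue at most $1$ from $-\infty$, and those with
eigenvalue at least $2$ from $s_0$. This gives
\[
w=e^sh+O(e^{3s/2})\quad\mbox{in }L^2(\gamma),\qquad Ah=h .
\]
Here $h=p(x')+b\cdot x''$, where $p$ is a combination of Hermite polynomials of
degree three. A nonzero cubic form changes sign. Hence Lemma \ref{l7}, with
$\eta_j=e^{s_j}$, shows that $p=0$.

Let $X$ be the space of polynomials of degree at most two and let $\mathsf R$
be the orthogonal projection onto $X$. It commutes with $A$, and $A\le1$ on
$X^\perp$. Put $w_1=\mathsf Rw$ and $w_2=w-w_1$, so that
$\|w_2\|=O(e^{3s/2})$. Since $|\nabla w_1|^2\in X$, we have
\begin{equation}\label{split}
\partial_sw_1=Aw_1-|\nabla w_1|^2-\mathsf Rf,\qquad
\partial_sw_2=Aw_2-(I-\mathsf R)f,
\end{equation}
where $f=\nabla(w+w_1)\cdot\nabla w_2$. By \eqref{wb},
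$|f|\le Ce^{3s/4}\jx^{23}|\nabla w_2|$. For every integer $k\ge1$, H\"older's
inequality and the spectral theorem give
\[
\|\jx^{23}\nabla w_2\|\le\|\nabla w_2\|^{1-1/k}\|\jx^{23k}\nabla w_2\|^{1/k},
\qquad
\|\nabla w_2\|^2\le\|w_2\|^{2-1/k}\|L_g^kw_2\|^{1/k}.
\]
In both inequalities the last factor is bounded, by \eqref{wb}. Therefore
\[
\|f\|\le C_\alpha e^{3s/4}\|w_2\|^\alpha\qquad\mbox{for every }\alpha\in(0,1).
\]
Suppose that $\|w_2\|=O(e^{\kappa s})$ for some $\kappa>1$. Then
$\|f\|=O(e^{(\kappa+1/2)s})$, and \eqref{split} yields
\[
\|w_2(s)\|\le\int_{-\infty}^se^{s-\sigma}\|f(\sigma)\|\,d\sigma
=O(e^{(\kappa+1/2)s}).
\]
By induction, $\|w_2\|+\|f\|=O(e^{\kappa s})$ for every $\kappa$.

\step{5}{Comparison with a quadratic solution.}
Consider the ordinary differential equation
\begin{equation}\label{ric}
r_s=Ar-|\nabla r|^2\qquad\mbox{in }X .
\end{equation}
Let $M$ be a Lipschitz constant of its right-hand side on the unit ball of $X$,
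and let $r_n$ be the solution with $r_n(-n)=w_1(-n)$. By \eqref{split} and
Gronwall's lemma,
\[
\|r_n(s)-w_1(s)\|\le\int_{-\infty}^se^{M(s-\sigma)}\|f(\sigma)\|\,d\sigma
\]
as long as $r_n$ remains in the unit ball. The right-hand side is
$O(e^{\kappa s})$ for every $\kappa$, and $w_1\to0$. So the inequality holds on
$[-n,s_1]$, with $s_1$ independent of $n$. A subsequence of $(r_n)$ converges
to a solution $r$ of \eqref{ric} on $(-\infty,s_1]$.

The function $q=g+r$ is an ancient solution of \eqref{R} of degree at most two
in $x$, and $\|v-q\|=O(e^{\kappa s})$ for every $\kappa$. Since $v-q$ is
uniformly Lipschitz on each ball, the same decay holds uniformly on each ball.
By Lemma \ref{l5}(ii), $v=q$ for $s$ near $-\infty$.

Finally, extend $r$ to a maximal solution of \eqref{ric}. By \eqref{diff} and
Lemma \ref{l2}, $v=q$ as long as both are defined. Hence $r$ cannot blow up
while $v$ exists, and $v=q$ on the whole interval of existence of $v$. \qed

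\section{Proof of Theorem \ref{th3}}

Subtracting constants, we may assume that $V_n(t_*,0)=0$. We first prove that
$(V_n)$ is locally bounded in $(0,t_*)\times\RR^N$. The lower bound follows
from Lemma \ref{l1} with $(t_2,\vp_2)=(t_*,0)$.

For the upper bound, fix $a\in(0,t_*)$ and take $n$ so large that $t_n<a/4$. We
write $V=V_n$. By Lemma \ref{l3} we have $\Delta V\le2N/a$ for $t\ge a$. Hence
the four terms of
\[
W=|\vp|^2+\sqrt{1+V^2}+|\nabla V|^2+a^{-2}\Big(\frac{2N}a-\Delta V\Big)
\]
are nonnegative. We have
\[
\cP|\vp|^2=2\vp\cdot\nabla V-2N\nu,\qquad\cP V=\tfrac12|\nabla V|^2,
\]
\[
\cP|\nabla V|^2=-t^{-2}|D^2V|^2,\qquad\cP\Delta V=-|D^2V|^2 .
\]
It follows that $\cP W\ge-CW$ on $[a,t_*]\times\RR^N$, with $C$ independent of
$n$. We apply Lemma \ref{l2} to $\min W(a,\cdot)-e^{C(t-a)}W$ and obtain
\[
\min_{\RR^N}W(a,\cdot)\le e^{Ct_*}W(t_*,0).
\]
By hypothesis the right-hand side is bounded independently of $n$. So there is
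a bounded sequence $(\vp_n)$ for which $V_n(a,\vp_n)$ is bounded. Lemma
\ref{l1} with $(t_1,\vp_1)=(a,\vp_n)$ now gives the upper bound, locally in
$(a,t_*)\times\RR^N$.

By Lemma \ref{l3} the gradients $\nabla V_n$ are also locally bounded. Interior
estimates then show that $(V_n)$ is relatively compact in
$C^\infty_{\rm loc}((0,t_*)\times\RR^N)$. Every limit solves \eqref{P} in
$(0,t_*)\times\RR^N$. By Theorem \ref{th2}, its derivatives of order $k\ge3$ in
$\vp$ vanish. \qed

\section{Proof of Theorem \ref{th4}}

Set $M=D^2U$ and $Z=(\theta-2)(\theta-4)U$, and consider the elliptic operator
\[
\mathcal Lw=-\tr\big(\ell'(M)D^2w\big)-\theta w .
\]
Since $D^2\theta=(\theta+2)D^2$, we have $D^2Z=\theta(\theta-2)M$. We apply
$\theta(\theta-2)$ to both sides of \eqref{W}. The left-hand side becomes
$-\theta Z$. By the formula for the derivative of a matrix function (see
\cite[Theorem V.3.3]{bha}), the right-hand side becomes
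$\tr(\ell'(M)D^2Z)+G$, where
\[
G=\sum_{i,j}\frac{\ell'(\mu_i)-\ell'(\mu_j)}{\mu_i-\mu_j}\,(\theta M)_{ij}^2 .
\]
Here $\mu_i$ are the eigenvalues of $M$, the entries are taken in an
orthonormal basis of eigenvectors, and the quotient means $\ell''(\mu_i)$ when
$\mu_i=\mu_j$. All these quotients are positive. Thus
\begin{equation}\label{sub}
\mathcal LZ=G\ge0,\qquad\mbox{and }G=0\mbox{ only where }\theta M=0 .
\end{equation}

We next find a function $H$ such that $\mathcal LH\le0$ outside some ball
$B_R$, while $H\to+\infty$ and $Z=o(H)$ at infinity. If $(U1)$ holds, we take
$H=U$. Indeed, the convexity of $\ell$ gives
$-\mu\ell'(\mu)\le\ell(0)-\ell(\mu)$, so by \eqref{W}
\[
\mathcal LU\le N\ell(0)-\tr\ell(M)-\theta U=N\ell(0)-4U .
\]
If $(U2)$ holds, then $0<-\ell'(M)\le-\ell'(\mu_0)I$ and $Z$ grows at most
polynomially. In this case we take $H=|x|^k$ with $k$ large.

For $\ep>0$, the function $Z-\ep H$ is a sub-solution of $\mathcal L$ outside
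$B_R$ and tends to $-\infty$. Hence it is bounded there by its maximum on
$\partial B_R$. Letting $\ep\to0$, we see that $Z$ attains its supremum over
$\RR^N$ in $B_R$. By the strong maximum principle $Z$ is constant, and
\eqref{sub} gives $\theta M\equiv0$. So $M$ is constant along the rays issuing
from the origin, and $U$ is a polynomial of degree at most two. The right-hand
side of \eqref{W} is then constant. Since $4-\theta$ multiplies the linear and
quadratic parts of $U$ by $3$ and $2$, both parts vanish. \qed

\end{document}
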